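# Top-stable degenerations by Gaussian elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huisgen-Zimmermann described the degenerations of a finite dimensional module $M$ that retain its top, when that top is squarefree. We give a short, self-contained proof of her theorem in arbitrary characteristic. It rests on Gaussian elimination in the endomorphism algebra of a projective cover of $M$, together with one computation of an initial subspace. The companion theorem on layer-stable degenerations is recovered as well.

## 1. Introduction

Throughout, $K$ is an algebraically closed field and $\Lambda=KQ/I$ is a basic finite dimensional $K$-algebra with radical $J$. A degeneration of a module $M$ is *top-stable* if it has the same top $M/JM$, and *layer-stable* if it has the same layers $J^lM/J^{l+1}M$ for all $l$. Building on work with Bongartz [2] and on [5], Huisgen-Zimmermann [6] analyzed both kinds when the top is *squarefree*, that is, a sum of pairwise non-isomorphic simple modules. Our aim is to derive her results by elementary means.

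Let $M$ have squarefree top $T$, and write $M=P/C$, where $P$ is a projective cover and $C\subseteq JP$. The answer involves two numbers:

- $\mathfrak t-\mathfrak s$, where $\mathfrak t=\dim T$ and $\mathfrak s$ counts the indecomposable summands of $M$;
- $\mathfrak m=\dim\operatorname{Hom}_\Lambda(P,JM)-\dim\operatorname{Hom}_\Lambda(M,JM)$.

The first vanishes exactly when $M$ is a direct sum of *local* modules, meaning modules with simple top. The following is Theorem A of [6], including the refinements given in Theorem 5.1 there.

**Theorem A. Top-stable degenerations.**

**(1) Orbits and chain lengths.** *The $\operatorname{Aut}_\Lambda(P)$-orbit of $C$ in the Grassmannian is isomorphic to $\mathbb A^{\mathfrak m}\times(K^*)^{\mathfrak t-\mathfrak s}$. A chain of proper top-stable degenerations starting at $M$ has length at most $\mathfrak m+\mathfrak t-\mathfrak s$. Moreover, $\mathfrak m$ is at most the number of composition factors of $JM/\operatorname{soc}JM$ that are summands of $T$.*

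**(2) Existence.** *The following are equivalent:*

- (i) *$M$ has no proper top-stable degeneration;*
- (ii) *$\mathfrak m+\mathfrak t-\mathfrak s=0$;*
- (iii) *$M$ is a direct sum of local modules, and $C$ is stable under $\operatorname{Hom}_\Lambda(P,JP)$;*
- (iv) *$C$ is stable under $\operatorname{End}_\Lambda(P)$.*

**(3) Unique existence.** *There is exactly one proper top-stable degeneration if and only if $(\mathfrak m,\mathfrak t-\mathfrak s)=(1,0)$. There are exactly two if $(\mathfrak m,\mathfrak t-\mathfrak s)=(0,1)$. Every pair with $\mathfrak m\ge1$ and $\mathfrak m+\mathfrak t-\mathfrak s\ge2$ occurs for a module with infinitely many.*

**(4) Bases.** *For each top-stable degeneration $M'$ there are presentations $M\cong P/D$ and $M'\cong P/D'$, and a set of paths closed under right subpaths, which induces a basis of both $P/D$ and $P/D'$.*

**(5) Maximal top-stable degenerations.** *These have a fine moduli space, namely the set of fixed points in the closure of the orbit of $C$. It is a projective variety of dimension at most $\max\{0,\mathfrak m+\mathfrak t-\mathfrak s-1\}$.*

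**(6) The case $\mathfrak m=0$.** *Suppose $\mathfrak m=0$, and let $M=\bigoplus_kM_k$ be a decomposition into indecomposables. Then $M$ has finitely many top-stable degenerations, each a direct sum of top-stable degenerations of the $M_k$. For $M'$ with top $T$, the relations $M\le_{\deg}M'$ and $M\le_{\rm ext}M'$ are equivalent. In particular, the two orders agree on all modules with top $T$ if $\operatorname{Hom}_\Lambda(P,JP)=\operatorname{Hom}_\Lambda(P,\operatorname{soc}JP)$.*

**Theorem B. Layer-stable degenerations.**

**(1)** *If $\mathfrak t=\mathfrak s$, then $M$ has no proper layer-stable degeneration.*

**(2)** *If $\mathfrak m=0$, each minimal proper layer-stable degeneration has the form $U\oplus M/U$, where $J^lU=U\cap J^lM$ for all $l$.*

**(3)** *For every $r\ge1$, some indecomposable module with squarefree top has a $\mathbb P^r$-family of pairwise non-isomorphic indecomposable layer-stable degenerations.*

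As to method, the proof in [6] obtains the orbit from Rosenlicht's theorem on unipotent actions, separability of the orbit map, a splitting of the stabilizer, and successive geometric quotients. It reaches the boundary through a theorem of Kollár on rational curves, a lemma of Donagi, and a calculus of degrees for limits. It imports the moduli statement from [5].

None of these tools is needed below, and the local case requires no separate treatment. The endomorphisms of $P$ that carry $C$ into a given point of its orbit form a *linear* space, and all these spaces have a common complement. This gives a normal form for the points of the orbit (Theorem 4.1). When $\mathfrak m=0$, the normal form shows at once that every top-stable degeneration is an associated graded module of $M$.

Several ingredients have precedents.

- Observation 3.2 is due to Bongartz and Huisgen-Zimmermann [2, Proposition C]. We reprove it.
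- The normal form adapts the echelon form for Schubert cells. A parametrization of this kind for simple $T$ appears in [6, Lemma 4.1]. Rosenlicht showed in general that homogeneous varieties of connected solvable linear groups are products of lines and punctured lines (see [3]); we do not use this.
- Lemma 3.3 is the usual passage to initial forms; compare [6, Lemma 5.5] and, for two-step filtrations, [4, Proposition 2.9]. Replacing a curve by a one-parameter subgroup is the familiar device from the Hilbert–Mumford criterion.
- The short deductions of A(2) and A(4), and the use of $\mathbb P^1$ in A(3), follow [6].
- Smalø and Valenta [8] proved the existence criterion and the local case of B(1) algebraically, for the hom-order. Our count of homomorphisms for B(1) is in their spirit.

Derksen, Huisgen-Zimmermann and Weyman [4] extended the existence criterion and the moduli statement to arbitrary tops, which we do not consider.

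Section 2 fixes terminology, and Section 3 treats families and limits. The theorems are proved in Section 4.A, apart from the examples required for A(3) and B(3), which are in Section 4.B.

## 2. Prerequisites

*General conventions.* Modules are finite dimensional left modules, and varieties are reduced. The path $pq$ is $q$ followed by $p$, and $q$ is called a right subpath of it. We number the vertices so that $P=\Lambda e_1\oplus\dots\oplus\Lambda e_{\mathfrak t}$, and we put $d=\dim M$.

Let $\mathbf{Mod}_d$ be the variety of module structures on $K^d$, and $\mathbf{Mod}^T_d$ its locally closed subset of structures with top $T$. We write $M\le_{\deg}M'$ if $M'$ is represented in the closure of the $\mathrm{GL}_d$-orbit of $M$. The order $\le_{\rm ext}$ is generated by the relations $L\le U\oplus L/U$ for submodules $U\subseteq L$.

A *family* over a variety $Y$ is a vector bundle $\Delta$ with an algebra homomorphism $\Lambda\to\operatorname{End}\Delta$; see [7]. As in [5] and [6], two families are *equivalent* if their fibres over each point are isomorphic. A *fine moduli space* for a class of modules is a variety carrying a family of such modules, from which every other such family is pulled back, up to equivalence, along a unique morphism.

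*Background on Grassmannians.* The submodules $D\subseteq JP$ with $\dim P/D=d$ form a projective variety $\mathfrak{Grass}^T_d$, which carries the tautological family $(P/D)_D$. The connected group $G=\operatorname{Aut}_\Lambda(P)$ acts on it. By uniqueness of projective covers, $P/D\cong P/D'$ if and only if $G.D=G.D'$. We set
$$X=\overline{G.C},\qquad \partial X=X\setminus G.C.$$

*Standard facts.* Apart from basic properties of projective varieties, we use the following.

**(F1)** An orbit of a connected algebraic group is irreducible and open in its closure. Its boundary is a union of orbits and has smaller dimension.

**(F2)** If $O$ is a dense open subset of an irreducible variety $V$ and $v\in V$, then there are a smooth curve $Y$, a point $y_0\in Y$ and a morphism $\gamma:Y\to V$ with $\gamma(y_0)=v$ and $\gamma(Y\setminus\{y_0\})\subseteq O$.

**(F3)** The relation $\le_{\rm ext}$ implies $\le_{\deg}$ (see [1]). By semicontinuity of matrix rank, $L\le_{\deg}L'$ implies $\dim\operatorname{Hom}(L,Z)\le\dim\operatorname{Hom}(L',Z)$ and $\dim e_iJ^lL\ge\dim e_iJ^lL'$ for all $Z,i,l$.

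## 3. General facts about top-stable degenerations

**Lemma 3.1.** *Let $\Delta$ be a family over $Y$ of $d$-dimensional modules with top $T$. Each $y_0\in Y$ has an open neighborhood $Y_0$ with a morphism $\phi:Y_0\to\mathfrak{Grass}^T_d$ such that $P/\phi(y)\cong\Delta_y$ for all $y\in Y_0$.*

*Proof.* Trivialize the bundle near $y_0$, and choose $v_1,\dots,v_{\mathfrak t}\in K^d$ such that the $e_iv_i$ generate $\Delta_{y_0}$. The homomorphisms $P\to\Delta_y$ given by $e_i\mapsto e_iv_i$ depend regularly on $y$, so they are surjective near $y_0$. Their kernels lie in $JP$ because $\Delta_y$ has top $T$. These kernels define $\phi$. ∎

**Observation 3.2.** *For $D\in\mathfrak{Grass}^T_d$, we have $M\le_{\deg}P/D$ if and only if $D\in X$.*

*Proof.* Near each point of $\mathbf{Mod}^T_d$, Lemma 3.1 gives a morphism to $\mathfrak{Grass}^T_d$ that preserves isomorphism types. Trivializing the tautological family gives such local morphisms in the opposite direction. By continuity, each of them sends a point in the closure of the locus representing $M$ to another such point. ∎

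Let $\epsilon_i$ be the projection of $P$ onto $\Lambda e_i$, and let $x_i=e_i+C\in M$. For $w\in\mathbb Z^{\mathfrak t}$ put
$$\lambda_w(z)=\sum_iz^{w_i}\epsilon_i,\qquad F_j=\sum_{w_i\ge j}\Lambda x_i,\qquad \operatorname{gr}_wM=\bigoplus_jF_j/F_{j+1}.$$
Further, let $P_j=\bigoplus_{w_i=j}\Lambda e_i$, with projection $\pi_j:P\to P_j$, and let $P_{\ge j}=\bigoplus_{k\ge j}P_k$.

**Lemma 3.3.** *The map $z\mapsto\lambda_w(z)C$ on $K^*$ extends to a morphism $\mathbb A^1\to X$ whose value at $0$ is*
$$C_w=\bigoplus_j\pi_j(C\cap P_{\ge j}).$$
*Moreover $P/C_w\cong\operatorname{gr}_wM$. In particular, $\operatorname{gr}_wM$ is a top-stable degeneration of $M$.*

*Proof.* Take a basis of $C$ adapted to the filtration by the spaces $C\cap P_{\ge j}$. For a basis vector $c\in P_{\ge j}\setminus P_{\ge j+1}$, the vector $z^{-j}\lambda_w(z)c$ is polynomial in $z$ and equals $\pi_j(c)$ at $z=0$. These vectors form a basis of $\lambda_w(z)C$ for $z\ne0$, and a basis of $C_w$ for $z=0$. Finally,
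$$P_j/\pi_j(C\cap P_{\ge j})\cong P_{\ge j}/\bigl(P_{\ge j+1}+(C\cap P_{\ge j})\bigr)\cong F_j/F_{j+1}.\qquad∎$$

## 4. Degenerations of modules with squarefree tops

Put
$$E=\operatorname{End}_\Lambda(P),\qquad N=\operatorname{Hom}_\Lambda(P,JP),\qquad B=\{f\in E\mid fC\subseteq C\}.$$
Then $N$ is a nilpotent ideal and $B$ is a subalgebra. As $T$ is squarefree, $E=\bigoplus_iK\epsilon_i\oplus N$. Write $\bar f$ for the image of $f$ in $E/N=K^{\mathfrak t}$. Thus $f\in G$ exactly when $\bar f$ has no zero coordinate.

### 4.A. The basic theorems

**Theorem 4.1. Normal form.** *There are a set $\mathcal I\subseteq\{1,\dots,\mathfrak t\}$ of size $\mathfrak t-\mathfrak s$ and a subspace $V\subseteq N$ of dimension $\mathfrak m$ with the following properties. The space $W=\bigoplus_{i\in\mathcal I}K\epsilon_i\oplus V$ is a complement of $B$ in $E$, and*
$$(1+W)\cap G\longrightarrow G.C,\qquad f\longmapsto fC,$$
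*is an isomorphism of varieties.*

We first read off the two invariants from $B$.

**Lemma 4.2.** *We have $\dim N/(B\cap N)=\mathfrak m$. The image $\bar B\subseteq K^{\mathfrak t}$ consists of the vectors that are constant on the blocks of a partition of $\{1,\dots,\mathfrak t\}$ into $\mathfrak s$ blocks.*

*Proof.* Since $P$ is projective, the natural maps $N\to\operatorname{Hom}(P,JM)$ and $B\to\operatorname{End}(M)$ are onto. Under each of them, the preimage of $\operatorname{Hom}(M,JM)$ is $B\cap N$. This gives the first claim, and also $\bar B\cong\operatorname{End}(M)/\operatorname{Hom}(M,JM)$.

Every unital subalgebra of $K^{\mathfrak t}$ consists of the vectors constant on the blocks of some partition. Idempotents lift modulo the nilpotent ideal $\operatorname{Hom}(M,JM)$, so the number of blocks is $\mathfrak s$. ∎

*Proof of Theorem 4.1.* The simple $E$-modules are one-dimensional. A composition series of the left $E$-module $N$ therefore yields a basis $b_1,\dots,b_q$ of $E$ such that

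- $b_i=\epsilon_i$ for $i\le\mathfrak t$, and the remaining $b_j$ span $N$;
- the span of $b_j,\dots,b_q$ is a left ideal for every $j$.

The *pivot* of a nonzero element of $E$ is the least index at which it has a nonzero coordinate. Let $W$ be spanned by those $b_j$ for which $j$ is not the pivot of an element of $B$. Left multiplication by $g\in G$ preserves the above left ideals, so it preserves pivots. Hence $gB$ has the same pivots as $B$, and Gaussian elimination gives
$$E=gB\oplus W\qquad\text{for every }g\in G.\tag{$*$}$$
By Lemma 4.2, the pivots of $B$ that are at most $\mathfrak t$ are the least elements of the $\mathfrak s$ blocks. The other pivots are those of $B\cap N$. So $W$ has the stated form, with $\mathcal I$ consisting of all indices except the least one in each block.

Now let $D=gC$. The solutions $f\in E$ of $fC\subseteq D$ form the space $gB$. By $(*)$, exactly one solution $f=gb$ lies in $1+W$. For $i\notin\mathcal I$ we have $\bar f_i=1$, and hence $\bar b_i\ne0$. Every block contains such an $i$, and $\bar b$ is constant on blocks, so $b$ is invertible. Thus $f\in G$ and $fC=D$. This proves that our morphism is bijective.

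To see that its inverse is regular, trivialize the tautological bundle near a point of $G.C$. The condition $fC\subseteq D$ becomes a system of linear equations for $f-1\in W$, whose coefficients are regular in $D$. For each $D$ it has exactly one solution. By Cramer's rule, that solution is regular in $D$. ∎

*Proof of Theorem A.* By Observation 3.2, the top-stable degenerations of $M$ correspond bijectively to the orbits in $X$.

**(1)** Clearly $(1+W)\cap G\cong\mathbb A^{\mathfrak m}\times(K^*)^{\mathfrak t-\mathfrak s}$, so Theorem 4.1 gives the structure of the orbit. By (F1), the orbit dimension drops at each step of a chain.

Every map $P\to\operatorname{soc}JM$ kills $JP\supseteq C$, and so belongs to $\operatorname{Hom}(M,JM)$. Hence $\mathfrak m\le\dim\operatorname{Hom}(P,JM/\operatorname{soc}JM)$, which is the last claim.

**(2)** The orbit is irreducible and affine, so it is closed in the projective variety $\mathfrak{Grass}^T_d$ exactly when it is a point. Thus (i) is equivalent to (ii). Since $\dim E/B=\mathfrak m+\mathfrak t-\mathfrak s$, (ii) is equivalent to (iv). Since $\mathfrak m=0$ means $N\subseteq B$, (ii) is equivalent to (iii).

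**(3)** Suppose there is exactly one proper top-stable degeneration. Then $\partial X$ is a single closed orbit, hence a point by (2). If $\dim X\ge2$, a hyperplane section of $X$ missing this point would be a projective variety of positive dimension inside the affine variety $G.C$. This is impossible, so $\dim X=1$.

It remains to count degenerations when $\dim X=\mathfrak m+\mathfrak t-\mathfrak s=1$. Here $\partial X$ is finite and nonempty. Its points are fixed because $G$ is connected, so they represent pairwise non-isomorphic modules. The isomorphism from $\mathbb A^1$ or $K^*$ onto $G.C$ extends to a surjection $\mathbb P^1\to X$. If $\mathfrak m=1$, it follows that $\partial X$ is one point.

If $\mathfrak m=0$, then $W=K\epsilon_i$ for some $i$, and $\epsilon_i\notin B$. The orbit is $\lambda_w(K^*)C$, where $w$ is the $i$th unit vector. By Lemma 3.3, the points $0,\infty\in\mathbb P^1$ are sent to
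$$C_w=(C\cap\Lambda e_i)\oplus(1-\epsilon_i)C,\qquad C_{-w}=\epsilon_iC\oplus(C\cap\ker\epsilon_i).$$
Both are stable under $\epsilon_i$, whereas no $\lambda_w(z)C$ is. So both lie in $\partial X$. They are distinct because $C\cap\Lambda e_i\ne\epsilon_iC$. Hence $\partial X$ has exactly two points.

For the final assertion of (3), see Example 4.3(a).

**(4)** Write $M'=P/D'$ with $D'\in X$, and put $\sigma_0=\{e_1,\dots,e_{\mathfrak t}\}$. Suppose $\sigma_l$ induces a basis of $J^lM'/J^{l+1}M'$. Then the paths $\alpha p$, with $\alpha$ an arrow and $p\in\sigma_l$, span the next layer. Select from them a set $\sigma_{l+1}$ inducing a basis of that layer.

The union $\sigma$ of the $\sigma_l$ is closed under right subpaths and induces a basis of $P/D'$. The condition that $\sigma$ induce a basis of $P/D$ is open in $D$. As $D'\in\overline{G.C}$, it holds for some $D\in G.C$.

**(5)** By (2), the maximal top-stable degenerations are the modules $P/D$ with $D$ in the fixed locus $X^G$. This locus is closed, hence projective. It equals $\{C\}$ or lies in $\partial X$, which gives the dimension bound.

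Let $\Delta$ be a family of these modules over $Y$. Each $\Delta_y$ is represented by exactly one point $\phi(y)$ of $\mathfrak{Grass}^T_d$, and this point lies in $X^G$. So $\phi$ is the only map that can induce $\Delta$ from the tautological family on $X^G$. By Lemma 3.1, $\phi$ is a morphism near every point of $Y$, and hence is a morphism.

**(6)** Take $P\to M$ to be a direct sum of projective covers of the $M_k$, so that each $x_i$ lies in some $M_k$. Let $D\in X$, and choose $\gamma:Y\to X$ as in (F2), with $\gamma(y_0)=D$ and $O=G.C$. Since $\mathfrak m=0$, Theorem 4.1 gives
$$\gamma(y)=\Bigl(\sum_ia_i(y)\epsilon_i\Bigr)C\qquad(y\ne y_0),$$
with nowhere vanishing regular functions $a_i$ on $Y\setminus\{y_0\}$. Write $a_i=u_iz^{w_i}$, where $z$ is a local parameter at $y_0$ and the $u_i$ are units at $y_0$. With $u=\sum_iu_i\epsilon_i$, we have
$$u(y)^{-1}\gamma(y)=\lambda_w(z(y))\,C$$
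on a punctured neighborhood of $y_0$. Evaluating at $y_0$ by Lemma 3.3 gives $u(y_0)^{-1}D=C_w$. Therefore
$$P/D\cong\operatorname{gr}_wM.$$

The claims now follow.

- Each $F_j$ is generated by a subset of $\{x_1,\dots,x_{\mathfrak t}\}$, so only finitely many modules $\operatorname{gr}_wM$ occur.
- Each $x_i$ lies in some $M_k$, so $\operatorname{gr}_wM=\bigoplus_k\operatorname{gr}_wM_k$. By Lemma 3.3 applied to $M_k$, the $k$th summand is a top-stable degeneration of $M_k$.
- Splitting off the factors $F_j/F_{j+1}$ one at a time shows $M\le_{\rm ext}\operatorname{gr}_wM$. The converse implication between the orders is (F3).

Finally, if $N=\operatorname{Hom}(P,\operatorname{soc}JP)$, then $N$ kills $JP$. Hence $\mathfrak m=0$ for every module with top $T$. ∎

*Proof of Theorem B.* **(1)** Let $M'$ be a layer-stable degeneration. We show by induction on $l\ge1$ that $M'/J^lM'\cong M/J^lM$. This holds for $l=1$. Assume it for $l$, and put $Z=M/J^{l+1}M$.

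Since $J^l$ kills $JZ$, the spaces $\operatorname{Hom}(M',JZ)$ and $\operatorname{Hom}(M,JZ)$ have the same dimension. By (F3),
$$\dim\frac{\operatorname{Hom}(M',Z)}{\operatorname{Hom}(M',JZ)}\ \ge\ \dim\frac{\operatorname{Hom}(M,Z)}{\operatorname{Hom}(M,JZ)}=\mathfrak t.$$
The equality holds because $M$ is a sum of $\mathfrak t$ local modules. Thus $\operatorname{Hom}(M',Z)\to\operatorname{Hom}(M',Z/JZ)\cong K^{\mathfrak t}$ is onto, so there is an epimorphism $M'\to Z$. Comparing dimensions, it induces $M'/J^{l+1}M'\cong Z$.

**(2)** Let $M'$ be a minimal proper layer-stable degeneration. By A(6), $M\le_{\rm ext}M'$. The first proper step in a chain realizing this relation gives $M<_{\deg}U\oplus M/U\le_{\deg}M'$ for some $U\subseteq M$. By (F3), all three modules have the same layers, so $M'\cong U\oplus M/U$ by minimality. Moreover,
$$\dim J^lU=\dim J^lM-\dim J^l(M/U)=\dim(U\cap J^lM),$$
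whence $J^lU=U\cap J^lM$.

**(3)** See Example 4.3(b). ∎

### 4.B. Examples

One construction supplies both remaining assertions. For $\mathfrak t=1$ it is a case of [6, Examples 4.10(c)].

**Example 4.3.** Fix $m,\mathfrak t\ge1$ and $v\in\{1,\mathfrak t\}$. Let $Q$ have vertices $0,1,\dots,\mathfrak t$, arrows $\alpha_i:i\to0$ for $1\le i\le\mathfrak t$, and arrows $\omega_1,\dots,\omega_m:v\to1$. Impose the relations $\omega_i\omega_j=0$.

The space $e_0P$ has a basis consisting of the $\alpha_i$ and the $\alpha_1\omega_j$, and each line in it is a submodule of $JP$. Let $C=K(\alpha_1+\dots+\alpha_{\mathfrak t})$. The endomorphisms of $P$ are the right multiplications by the elements $\sum a_ie_i+\sum c_j\omega_j$. Such a map sends the generator of $C$ to
$$\sum_ia_i\alpha_i+\sum_jc_j\alpha_1\omega_j.$$
Hence $X=\mathbb P(e_0P)$ and $B=K\cdot1$. By Lemma 4.2, $\mathfrak s=1$ and $\mathfrak m=m$.

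**(a)** Take $v=\mathfrak t$. Every line in the span of the $\alpha_1\omega_j$ is fixed by $G$. If $\mathfrak t\ge2$, so is every line in the larger span obtained by adjoining $\alpha_{\mathfrak t}$. Thus $X^G$ is infinite whenever $m+\mathfrak t-1\ge2$. This completes A(3).

**(b)** Take $\mathfrak t=2$, $v=1$ and $m=r+1$. For $0\ne b\in K^{r+1}$, let
$$D_b=K\Bigl(\alpha_2+\sum_jb_j\alpha_1\omega_j\Bigr)\in X.$$
Both $C$ and $D_b$ are lines in $e_0JP$ that meet $J^2P$ trivially. So $P/D_b$ is a layer-stable degeneration of $M$.

The endomorphism above sends the generator of $D_b$ to $a_2\alpha_2+a_1\sum_jb_j\alpha_1\omega_j$. It preserves $D_b$ only if $a_1=a_2$, so $P/D_b$ is indecomposable by Lemma 4.2. The same formula shows that $P/D_b\cong P/D_{b'}$ exactly when $b$ and $b'$ are proportional.

These modules are the fibres of a family over $\mathbb P(J^2e_1)=\mathbb P^r$. Indeed, adjoin to the constant family $\Lambda e_1$ the tautological line bundle, placed at vertex $2$, and let $\alpha_2$ act by its inclusion into $J^2e_1$. This proves B(3). ∎
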